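\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RTM}{\mathrm{RTM}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\RFA}{\mathrm{RFA}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ID}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Elementary Turing machines: a short proof of finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
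We give a short proof of the theorem of Barbieri, Kari and Salo that the
group of elementary Turing machines is finitely generated. We record only
how each machine moves its head. In a group of machines that contains the
local permutations, these movement functions are closed under addition and
determine the group, and this reduces the problem to adding integer vectors.
The original theorem concerns one-dimensional tapes, while our argument works
in every dimension. It also shows that a reversible machine with $k$ states
on $\ZZ^d$ is elementary exactly when its average movement lies in
$\frac1k\ZZ^d$. As an application, we recover the undecidability of the
torsion problem for elementary machines.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of Theorem~1.1 of Barbieri, Kari and
Salo~\cite{BKS25}, which states that the elementary Turing machines on a
one-dimensional tape form a finitely generated group. The proof is contained
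in Sections~\ref{sec:model} and~\ref{sec:generators}. It assumes nothing
beyond textbook facts about finite alternating groups.

\subsection{Elementary Turing machines and their generators}

If a Turing machine may read, write and move within any bounded distance of
its head, then the reversible machines with a given alphabet and state set
form a group. Such maps go back to Moore~\cite{Mo91}, and the group was
studied in~\cite{BKS16,BKS25}, using the two dynamical models of
K\r{u}rka~\cite{Ku97}. Two subgroups stand out. The local permutations keep
the head in place, and the finite-state automata never write on the tape.
Together they generate the group of elementary machines. On a nontrivial
alphabet neither subgroup is finitely generated, and neither is the group of
all reversible machines~\cite{BKS25}.

The proof of finite generation in~\cite{BKS25} has three stages. First,
universal reversible gates place the local permutations in a finitely
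generated group. Second, every finite-state automaton is written as a product
of shifts and controlled swaps. This stage removes the states by passing to an
auxiliary subshift, constructs an index map by counting heads, and runs an
induction over an order of type $\omega^2$. It relies on the tape being
one-dimensional. Third, the controlled swaps are built from finitely many
machines, using one circuit for even alphabets and another for odd alphabets.

\subsection{Our results and comparisons with earlier arguments}

We prove the theorem with no restriction on the dimension.

\begin{theorem}\label{thm:fg}
For all $n,k,d\geq1$, the group $\EL(\ZZ^d,n,k)$ of elementary Turing
machines with $n$ symbols and $k$ states on a $d$-dimensional tape is
finitely generated.
\end{theorem}

We keep the first stage above, with a shorter proof, and dispense with the
other two. The idea is that a machine is determined, up to a local
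permutation, by the function giving the displacement of its head. After a
correction by a local permutation, composing two machines simply adds these
functions (Proposition~\ref{prop:movement}). One swap in each coordinate
direction then produces every movement function of mean zero, so only the
mean is left to control. The same argument identifies the group.

\begin{theorem}\label{thm:char}
A reversible Turing machine with $k$ states on a $d$-dimensional tape is
elementary if and only if its average movement belongs to $\frac1k\ZZ^d$.
\end{theorem}

The ``only if'' direction is in~\cite{BKS25}. We have not found the converse,
or the case $d\geq2$ of Theorem~\ref{thm:fg}, in the literature.

Section~\ref{sec:torsion}, which is not needed for these two theorems, uses
them to recover Theorem~1.2 of~\cite{BKS25}. We do not revisit the
results of that paper on torsion in groups of cellular automata or of
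finite-state automata.

\begin{theorem}\label{thm:torsion}
For $n\geq2$ and $k,d\geq1$, no algorithm decides whether a word in the
generators of $\EL(\ZZ^d,n,k)$ represents an element of finite order.
\end{theorem}

Two of our ingredients are known, and we prove both in full.
Lemma~\ref{lem:integral}, together with the idea of averaging over large
boxes, comes from~\cite{BKS25}. Proposition~\ref{prop:gates} says that the
oblivious machines of~\cite{BKS16,BKS25} form a finitely generated group,
which is proved in those papers. Our proof of it uses the commutator trick
of Barrington~\cite{Ba89}, which is applied to reversible gates in a similar
way in~\cite{BoKaSa17}; see also~\cite{Sa18a,Sa18b}.

The closest precedent we know for Proposition~\ref{prop:movement} is Matui's
treatment of the kernel of the index map for one-sided shifts of finite
type~\cite[Section~6.4]{Ma15}, where elements are also corrected using a
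locally finite subgroup. The general theory of topological full
groups~\cite{Ne19,Li25} suggests that results like ours should hold, but we
use none of it.

\subsection{Preliminaries}

The tape alphabet is $\Sigma=\{0,\dots,n-1\}$, the state set is
$Q=\{1,\dots,k\}$, and $e_1,\dots,e_d$ is the standard basis of $\ZZ^d$. For
a tape $x\in\Sigma^{\ZZ^d}$ we put $(\sigma^v x)_u=x_{u-v}$, so that
$\sigma^{-v}x$ is $x$ seen from the cell $v$. Maps are composed from right to
left, and $\one_U$ is the indicator function of $U$.

We use two standard facts about the alternating group of a set with at least
five points. It is $3$-transitive, and for any two distinct points $p_1,p_2$
it is generated by the $3$-cycles $(p_1\;p_2\;p)$.

\section{Turing machines and their movement functions}\label{sec:model}

In this section we recall the definitions of~\cite{BKS25} and show that a
local permutation can undo the action of a machine on cylinders.

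\subsection{The model}

A \define{configuration} is a triple
$(x,q,v)\in\Sigma^{\ZZ^d}\times Q\times\ZZ^d$ consisting of a tape, a state
and a head position.

\begin{definition}
Let $F\subset\ZZ^d$ be finite and let
$f\colon\Sigma^F\times Q\to\Sigma^F\times Q\times\ZZ^d$. The
\define{Turing machine} with local rule $f$ and \define{neighborhood} $F$
acts on configurations as follows. If $f((\sigma^{-v}x)|_F,q)=(p,q',u)$, it
writes $p$ on $v+F$, enters the state $q'$, and moves the head to $v+u$.
A machine is \define{reversible} if it has an inverse that is also a machine.
\end{definition}

Every finite superset of a neighborhood is a neighborhood, and a composition
of machines is a machine. The reversible machines therefore form a group
$\RTM=\RTM(\ZZ^d,n,k)$. It contains the \define{shifts} $T_u$, which do
nothing but move the head by $u$.

Put $\Omega=\Sigma^{\ZZ^d}\times Q$. We may describe a configuration by the
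pair $(\omega,v)$, where $\omega=(\sigma^{-v}x,q)\in\Omega$ is the view from
the head. In these coordinates a machine has the form
\[
 (\omega,v)\longmapsto\bigl(T\omega,\;v+c_T(\omega)\bigr).
\]
This defines an action of $\RTM$ on $\Omega$, and the \define{movement
function} $c_T\colon\Omega\to\ZZ^d$ of $T$. Movements accumulate under
composition, so for $S,T\in\RTM$ we have
\begin{equation}\label{eq:cocycle}
 c_{ST}=c_S\circ T+c_T
 \qquad\text{and hence}\qquad
 c_{ST^{-1}}=(c_S-c_T)\circ T^{-1}.
\end{equation}

\begin{definition}
The group $\LP$ of \define{local permutations} consists of the $T\in\RTM$
with $c_T=0$. The group $\RFA$ of \define{finite-state automata} consists of
the $T\in\RTM$ that never change the tape. The group of \define{elementary
machines} is $\EL=\langle\LP,\RFA\rangle$.
\end{definition}

A local permutation with neighborhood $F$ is just a permutation of
$\Sigma^F\times Q$. We write $\Sym_F\leq\LP$ for the finite group of these
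machines, and $\Alt_F$ for its subgroup of even permutations.

\subsection{Cylinders and average movement}

An \define{$F$-cylinder} is a set $\{(x,q):x|_F=p\}\subset\Omega$, where
$p\in\Sigma^F$ and $q\in Q$ are fixed. The $F$-cylinders partition $\Omega$,
and $\Sym_F$ permutes them in all possible ways. Let $\mu$ be the uniform
probability measure on $\Omega$, which gives each $F$-cylinder mass
$1/(kn^{|F|})$. The following is immediate from the definition of a machine.
\begin{itemize}
\item[$(*)$] If $F$ is a neighborhood of $T$ and $C$ is an $F$-cylinder, then
$c_T$ has a constant value $u$ on $C$, and $TC$ is an $(F-u)$-cylinder.
\end{itemize}
In particular, every $T\in\RTM$ preserves $\mu$. By~\eqref{eq:cocycle}, the
\define{average movement}
\[
 \alpha(T)=\int_\Omega c_T\,d\mu
\]
is then a homomorphism $\alpha\colon\RTM\to\QQ^d$. (In~\cite{BKS25} it is the
motion of the tape that is averaged, which changes the sign.)

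\begin{lemma}\label{lem:straighten}
If $F$ is a neighborhood of $T\in\RTM$, then there is $L\in\LP$ such that
$LT$ maps every $F$-cylinder onto itself.
\end{lemma}

\begin{proof}
Take a finite set $F'$ containing $F$ and $F-u$ for every value $u$ of $c_T$.
As $C$ ranges over the $F$-cylinders, the sets $C$ form a partition of
$\Omega$, and so do the sets $TC$. By $(*)$, each part of either partition is
a union of exactly $n^{|F'|-|F|}$ of the $F'$-cylinders. Thus some
$L\in\Sym_{F'}$ carries $TC$ onto $C$ for every $C$.
\end{proof}

\begin{remark}\label{rem:models}
We have defined the moving head group. The moving tape group is its image in
the homeomorphism group of $\Omega$, so Theorem~\ref{thm:fg} holds in that
model too. For $n\geq2$ the two groups are isomorphic. Indeed, by $(*)$ with
$F\neq\varnothing$, a machine acting trivially on $\Omega$ has $c_T=0$, and is
therefore the identity.
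\end{remark}

\section{Subgroups and generators}\label{sec:generators}

In this section we prove three independent statements and then combine them
to obtain Theorems~\ref{thm:fg} and~\ref{thm:char}.

\subsection{Movement functions can be added}

For a subgroup $H\leq\RTM$, write $M(H)=\{c_T:T\in H\}$.

\begin{proposition}\label{prop:movement}
Suppose that $\LP\leq H\leq\RTM$.
\begin{enumerate}
\item[(a)] If $S\in\RTM$ and $c_S\in M(H)$, then $S\in H$.
\item[(b)] If $c\in M(H)$ and $L\in\LP$, then $c\circ L\in M(H)$.
\item[(c)] The set $M(H)$ is a group under pointwise addition.
\end{enumerate}
\end{proposition}

\begin{proof}
All three parts come from~\eqref{eq:cocycle}. If $c_S=c_T$ with $T\in H$,
then $c_{ST^{-1}}=0$, so $S\in\LP\cdot T\subset H$. This is (a). Part (b) is
the identity $c_{TL}=c_T\circ L$.

For (c), let $S,T\in H$ have a common neighborhood $F$, so that $c_S-c_T$ is
constant on each $F$-cylinder. Replacing $T$ by $LT$ with $L\in\LP$ does not
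change $c_T$. By Lemma~\ref{lem:straighten}, we may thus assume that $T$ maps
every $F$-cylinder onto itself. Then
\[
 c_S-c_T=(c_S-c_T)\circ T^{-1}=c_{ST^{-1}}\in M(H).\qedhere
\]
\end{proof}

\subsection{The average movement of a finite-state automaton}

\begin{lemma}\label{lem:integral}
If $T\in\RFA$, then $\alpha(T)\in\frac1k\ZZ^d$.
\end{lemma}

\begin{proof}
Write $B_N=\{-N,\dots,N\}^d$, and let $B_r$ be a neighborhood of $T$. The
function $g(x)=\sum_{q\in Q}c_T(x,q)$ takes values in $\ZZ^d$, depends only
on $x|_{B_r}$, and has mean $k\alpha(T)$. We show that this mean equals
$g(\mathbf 0)$, where $\mathbf 0$ is the all-zero tape.

Since $T$ never writes, on each tape $x$ it induces a permutation $\pi_x$ of
$Q\times\ZZ^d$. Let $N\geq r$, let $x$ be zero outside $B_N$, and put
$D=B_{N+r}$. A head outside $D$ sees only zeros, so the permutations $\pi_x$
and $\pi_{\mathbf 0}$ agree outside $Q\times D$. Hence they map $Q\times D$
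onto the same finite set. Summing the head positions over this set gives
$\sum_{v\in D}(kv+g(\sigma^{-v}x))=\sum_{v\in D}(kv+g(\mathbf 0))$, that is,
\[
 \frac1{|D|}\sum_{v\in D}g(\sigma^{-v}x)=g(\mathbf 0).
\]
Now average over all choices of $x|_{B_N}$. For $v\in B_{N-r}$, the term
$g(\sigma^{-v}x)$ averages to $k\alpha(T)$. The other terms are uniformly
bounded, and their proportion tends to zero as $N\to\infty$. Therefore
$k\alpha(T)=g(\mathbf 0)$.
\end{proof}

\subsection{Shifts and one finite group generate all local permutations}

In the next lemma, a permutation of $X\times Y$ or of $Y\times Z$ acts on
$X\times Y\times Z$ by leaving the remaining coordinate alone.

\begin{lemma}\label{lem:glue}
Let $X,Y,Z$ be nonempty finite sets with $|Y|\geq5$. The group $G$ generated
by $\Alt(X\times Y)$ and $\Alt(Y\times Z)$ contains
$\Alt(X\times Y\times Z)$.
\end{lemma}

\begin{proof}
Assume that $1,\dots,5\in Y$, fix $x_0\in X$ and $z_0\in Z$, and put
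$p_i=(x_0,i,z_0)$. Let $a\in\Alt(X\times Y)$ apply the cycle $(1\;2\;4)$ to
the $Y$-coordinate when $x=x_0$, and do nothing otherwise. Likewise, let
$b\in\Alt(Y\times Z)$ apply $(1\;3\;5)$ when $z=z_0$. Both preserve every set
$\{x\}\times Y\times\{z\}$, and unless $(x,z)=(x_0,z_0)$ one of them is
trivial there. Hence $aba^{-1}b^{-1}=(p_1\;p_2\;p_3)$ belongs to $G$.

Let $p=(x,y,z)$ be different from $p_1$ and $p_2$. Then
$(x,y)\notin\{(x_0,1),(x_0,2)\}$ or $(y,z)\notin\{(1,z_0),(2,z_0)\}$, and by
symmetry we may assume the former. By $3$-transitivity, an element of
$\Alt(X\times Y)$ fixing $p_1,p_2$ sends $p$ to $(x_0,3,z)$, and an element
of $\Alt(Y\times Z)$ fixing $p_1,p_2$ sends this point to $p_3$. Conjugating,
we get $(p_1\;p_2\;p)\in G$. These cycles generate $\Alt(X\times Y\times Z)$.
\end{proof}

\begin{proposition}\label{prop:gates}
Let $n\geq2$ and $E=\{0,1,2,3\}^d$. The group $G$ generated by $\Sym_E$ and
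the shifts $T_{e_1},\dots,T_{e_d}$ contains $\LP$.
\end{proposition}

\begin{proof}
If two finite sets $F,F'\subset\ZZ^d$ share at least three cells, then
Lemma~\ref{lem:glue} applies to $X=\Sigma^{F\setminus F'}$,
$Y=\Sigma^{F\cap F'}\times Q$ and $Z=\Sigma^{F'\setminus F}$. It gives
$\Alt_{F\cup F'}\leq\langle\Alt_F,\Alt_{F'}\rangle$.

Conjugating by shifts shows that $\Sym_{E+v}\leq G$ for every $v$. List
$\ZZ^d$ as $v_1=0,v_2,\dots$ so that each later point is adjacent to an
earlier one, and put $F_j=\bigcup_{i\leq j}(E+v_i)$. Then $F_j$ and
$E+v_{j+1}$ share at least three cells, so $\Alt_{F_j}\leq G$ for all $j$ by
induction.

Any $L\in\LP$ lies in $\Sym_{F_j}$ for all large $j$. Adding one cell to a
neighborhood replaces a permutation by $n$ disjoint copies of it. So if $n$
is even, then $L\in\Alt_{F_j}$ for large $j$. If $n$ is odd, then a
transposition $\tau\in\Sym_E$ remains odd in $\Sym_{F_j}$, and one of $L$ and
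$L\tau$ lies in $\Alt_{F_j}$. In both cases $L\in G$.
\end{proof}

\subsection{Finite generation of the elementary machines}

\begin{proof}[Proof of Theorems~\ref{thm:fg} and~\ref{thm:char}]
If $n=1$, a reversible machine is a permutation of $Q$ together with one
vector for each state. Thus $\RTM=\RFA=\EL$ is the wreath product
$\ZZ^d\wr\Sym(Q)$, and both statements are clear. Let $n\geq2$.

For $1\leq i\leq d$ we define two finite-state automata, neither of which
changes the state.
\begin{itemize}
\item The machine $R_i$ moves by $e_i$ in state $1$ and otherwise stays put.
It is reversible, and $\alpha(R_i)=e_i/k$.
\item The machine $W_i$ moves by $e_i$ if its view satisfies
$(x_0,x_{e_i})=(0,1)$, moves by $-e_i$ if $(x_{-e_i},x_0)=(0,1)$, and
otherwise stays put. It is an involution, and $c_{W_i}$ takes both of the
values $e_i$ and $0$.
\end{itemize}
Let $H\leq\EL$ be generated by the finite group $\Sym_E$ and the $3d$ machines
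$T_{e_i},R_i,W_i$. By Proposition~\ref{prop:gates} we have $\LP\leq H$, so
Proposition~\ref{prop:movement} applies to $H$.

Let $F$ be a neighborhood of all the $W_i$, and let $U,V$ be distinct
$F$-cylinders. For a suitable $L\in\Sym_F$, the function $c=c_{W_i}\circ L$
equals $e_i$ on $U$ and $0$ on $V$. If $\tau\in\Sym_F$ is the transposition of
$U$ and $V$, then parts (b) and (c) of Proposition~\ref{prop:movement} give
\[
 e_i(\one_U-\one_V)=c-c\circ\tau\in M(H).
\]
Every function $\varphi\colon\Omega\to\ZZ^d$ that is constant on
$F$-cylinders and has mean zero is an integer combination of these. Indeed,
$\varphi=\sum_U\varphi(U)(\one_U-\one_V)$ for any fixed $V$. So $M(H)$
contains all such functions, for all large $F$.

Now let $T\in\RTM$ satisfy $\alpha(T)=\frac1k\sum_i a_ie_i$ with $a_i\in\ZZ$.
The function $c_T-\sum_i a_ic_{R_i}$ has mean zero and is constant on
$F$-cylinders for large $F$, so it belongs to $M(H)$. Hence $c_T\in M(H)$,
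and $T\in H$ by part (a). This proves the first inclusion in
\[
 \alpha^{-1}\bigl(\tfrac1k\ZZ^d\bigr)\;\subset\;H\;\subset\;\EL\;\subset\;
 \alpha^{-1}\bigl(\tfrac1k\ZZ^d\bigr).
\]
The last inclusion holds because $\alpha$ is a homomorphism that vanishes on
$\LP$ and, by Lemma~\ref{lem:integral}, maps $\RFA$ into $\frac1k\ZZ^d$. So
all these groups are equal.
\end{proof}

\section{Computability aspects}\label{sec:torsion}

Since $\QQ^d$ is torsion-free, Theorem~\ref{thm:char} shows that every
reversible machine of finite order is elementary. In this section we use this
to prove Theorem~\ref{thm:torsion}.

Call a machine \define{classical} if $d=1$, it has neighborhood $\{0\}$, and
it moves by at most one cell. Kari and Ollinger~\cite[Theorem~8]{KO08} proved
that it is undecidable whether a given reversible classical machine, with
arbitrary finite alphabet and state set, has finite order. (By
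Remark~\ref{rem:models}, the choice of model does not matter.) As
in~\cite{BKS25}, we reduce from this problem by means of two involutions. The
device of reversing time at an error is from~\cite{KO08}. The gain from
Theorem~\ref{thm:char} is that any two involutions will do.

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Let $T$ be a reversible classical machine with alphabet $\Gamma$ and state set
$P$. Choose $m\geq1$ with $n^m\geq|\Gamma|$, and regard $\Gamma$ as a subset
of $\Sigma^m$. A configuration over the alphabet $\Sigma^m$ is \define{good}
if its scanned symbol lies in $\Gamma$. The local rule of $T$ defines a map
$T'$ on good configurations. Let $\rho$ replace all tape symbols outside
$\Gamma$ by a fixed symbol of $\Gamma$, so that $\rho T'z=T\rho z$ for good
$z$.

The map $T'$ is injective. Indeed, if $T'z=T'z'$, then $\rho z=\rho z'$. So
$z$ and $z'$ have the same state, head position and scanned symbol, and on all
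other cells both agree with $T'z$.

Enlarge the state set to $P\times\{+,-\}$. Let $J$ exchange $(z,+)$ with
$(T'z,-)$ for every good $z$ and fix all other configurations, and let $K$
flip the sign. Both are involutive Turing machines. We claim that $KJ$ has
finite order if and only if $T$ does. On configurations over $\Gamma$ with
sign $+$, the machine $KJ$ acts as $T$, which gives one direction.

Conversely, let $T^N=\ID$ with $N\geq1$. Whenever $(T')^Nz$ is defined, it has
the same image under $\rho$ as $z$. It therefore equals $z$, since $T'$
neither erases nor writes symbols outside $\Gamma$. So each connected
component of the graph with edges $z\to T'z$ is a path or a cycle with at most
$N$ vertices. Apart from its sign, an orbit of $KJ$ stays in one component.
Thus it has at most $2N$ points, and $(KJ)^{(2N)!}=\ID$.

It remains to pass to the alphabet $\Sigma$. Choose $j$ with $n^j\geq2|P|$,
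and enlarge the state set to $\Sigma^j$, letting $J$ and $K$ act trivially in
the new states. Encode a configuration by concatenating its $m$-blocks,
inserting the state word just before the scanned block, and placing the head
on the first letter of that word. Up to translation, this is a bijection onto
the bi-infinite words over $\Sigma$ with a marked position. A step of $J$ or
$K$ rewrites the encoding, and moves its head, within a bounded distance.
Performing these steps on the line through the head in direction $e_1$, and
ignoring $Q$, we obtain involutions $\hat J,\hat K\in\RTM(\ZZ^d,n,k)$ whose
product has the same order as $KJ$.

By Theorem~\ref{thm:char}, $\hat K\hat J$ is elementary. Its local rule can be
computed from $T$, and equality of machines is decided by comparing local
rules on a common neighborhood. An exhaustive search therefore finds a word
in the generators that represents $\hat K\hat J$. This word has finite order
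exactly when $T$ does.
\end{proof}

\end{document}
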